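# Existence and non-existence of regular connections on principal 2-bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waldorf classified principal Γ-2-bundles with regular connection by non-abelian differential cohomology. He asked whether every class in Giraud's non-abelian cohomology has such a differential refinement. We answer this question for Lie crossed modules Γ = (H → G). The answer is yes if H has finitely many components, and yes for every Γ over manifolds of dimension at most three. In general the answer is no: it fails in dimension four, and it fails with π₀H = ℤ. For categorical tori we determine exactly when the answer is yes.

## 1. Introduction

Manifolds and Lie groups are finite-dimensional, Hausdorff and second countable. Let $\Gamma=(G,H,t,\alpha)$ be a crossed module of Lie groups.

Waldorf [W] defined connections on principal Γ-2-bundles. The *regular* connections are those described by the usual transition data. His classification theorem identifies isomorphism classes of 2-bundles with regular connection with the non-abelian differential cohomology $\hat H^1(M,\Gamma)$. It does not say which 2-bundles occur. He records as an open question [W, §2.2] whether the forgetful map
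$$p:\hat H^1(M,\Gamma)\longrightarrow H^1(M,\Gamma)$$
is surjective.

### Previous results

- For abelian gerbes, $p$ is surjective (Murray [Mu]).
- Laurent-Gengoux, Stiénon and Xu [LSX] proved that non-abelian gerbes over a manifold have connective structures, the 1-form part of a connection. They described cohomological obstructions to curvings.
- Waldorf [W, §5.2] proved that a 2-bundle has a connection if $G$ acts freely and properly on its objects. This connection need not be regular: the gluing law for the 2-forms, equation (4) below, is dropped.
- That gluing law imposes a constraint on the fake curvature over triple overlaps [RSW, §2.6], [KS, §2.3]. For generic data the constraint forces fake-flatness. It concerns a single cocycle, however, and does not decide whether some cocycle in a given class can be refined.
- The recent literature modifies the gluing law by an *adjustment* [RSW]. Building on Tellez-Dominguez [TD], Waldorf [W2] proved in 2026 that adjusted connections exist if Γ is central, smoothly separable, and has a splitting and an adapted adjustment. The unmodified law corresponds to the zero adjustment, which exists only if the identity component of $G$ acts trivially on $H$.

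To my knowledge, the question about $p$ has remained open.

### New results

The first theorem strengthens the conclusion of Waldorf's existence theorem from a connection to a regular connection. It needs no centrality, separability or adjustment, and $G$ is arbitrary.

**Theorem A.** *Suppose that $H$ has finitely many components. Let $\mathcal P$ be a principal Γ-2-bundle such that $G$ acts freely and properly on its objects. Then every connection on $\mathcal P$ can be made regular by changing only its 2-form component. In particular, $\mathcal P$ has a regular connection, and $p$ is surjective for every $M$.*

**Theorem B.** *If $\dim M\le 3$, then $p$ is surjective for every Γ.*

The next theorem answers Waldorf's question in the negative and shows that neither hypothesis can be dropped. Write $\mathbb T^d=\mathbb R^d/\mathbb Z^d$.

**Theorem C.**

*(a) For every closed connected oriented 4-manifold $M$ with $b_2(M)\ge2$, there is a crossed module with $G=\mathbb R^2$ and $H=\mathbb Z^2\times\mathbb T^3$ for which $p$ is not surjective.*

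*(b) There is a crossed module with $G=\mathbb T^2$ and $H=\mathbb Z\times\mathbb T^2$ for which $p$ is not surjective over some closed 7-manifold.*

Let Λ be a lattice, $V=\Lambda\otimes\mathbb R$, and $J:\Lambda\times\Lambda\to\mathbb Z^d$ a bilinear map. Define a crossed module $\Gamma_J$ by
$$G=V,\qquad H=\Lambda\times\mathbb T^d,\qquad t(m,z)=m,\qquad \alpha(x,(m,z))=(m,\,z+J(x,m)).$$
For $d=1$ these are Ganter's *categorical tori* [Ga].

**Theorem D.** *For a categorical torus $\Gamma_J$, the map $p$ is surjective for all $M$ if and only if*
$$J=r\,\lambda\otimes\mu+(1-r)\,\mu\otimes\lambda$$
*for some $r\in\mathbb Q$ and $\lambda,\mu\in\operatorname{Hom}(\Lambda,\mathbb Q)$. Otherwise surjectivity fails over a closed manifold.*

Theorem D has two immediate consequences.

1. The T-duality 2-group $\mathbb{TD}_n$ of [NW] is a categorical torus with $J(x,m)=\pm\sum_{i=1}^n x_{n+i}m_i$. For it, $p$ is always surjective if $n=1$, and not if $n\ge2$.
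2. Surjectivity of $p$ is not invariant under weak equivalence of Lie 2-groups. For alternating $J\neq0$, the 2-group $\Gamma_J$ is equivalent to $\Gamma_0$ [Ga, §2], but only $\Gamma_0$ satisfies the condition.

We do not classify all crossed modules for which $p$ is always surjective.

## 2. Background from [W]

Write $g\cdot v$ for the action of $G$ on $\mathfrak h$, and put $\tilde\alpha_h(g)=h^{-1}\alpha(g,h)$. Let $\theta,\bar\theta$ be the left and right Maurer–Cartan forms.

A *cocycle* on an open cover $\{U_i\}$ consists of smooth maps $g_{ij}:U_{ij}\to G$ and $a_{ijk}:U_{ijk}\to H$ with
$$g_{ik}=t(a_{ijk})g_{jk}g_{ij},\qquad a_{ikl}\,\alpha(g_{kl},a_{ijk})=a_{ijl}a_{jkl}.\tag{1}$$
Cocycles modulo equivalence and refinement form $H^1(M,\Gamma)$. Every cocycle is equivalent to a *normalized* one, in which $a_{ijk}=1$ whenever two indices agree [W, §2.2].

A *differential cocycle* has in addition $A_i\in\Omega^1(U_i,\mathfrak g)$, $B_i\in\Omega^2(U_i,\mathfrak h)$ and $\varphi_{ij}\in\Omega^1(U_{ij},\mathfrak h)$ with
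$$A_j+t_*\varphi_{ij}=\mathrm{Ad}_{g_{ij}}A_i-g_{ij}^*\bar\theta,\tag{2}$$
$$\mathrm{Ad}^{-1}_{a_{ijk}}\varphi_{ik}+(\tilde\alpha_{a_{ijk}})_*A_k=\varphi_{jk}+g_{jk}\cdot\varphi_{ij}-a_{ijk}^*\theta,\tag{3}$$
$$\varepsilon_{ij}:=B_j+d\varphi_{ij}+\tfrac12[\varphi_{ij}\wedge\varphi_{ij}]+\alpha_*(A_j\wedge\varphi_{ij})-g_{ij}\cdot B_i=0.\tag{4}$$
A class lies in the image of $p$ exactly when one of its representatives extends to a differential cocycle.

A principal Γ-2-bundle $\mathcal P$ is a Lie groupoid $\mathbf s,\mathbf t:\mathcal P_1\rightrightarrows\mathcal P_0$ over $M$ with a principal right action $R$ of Γ. The group $G$ acts on $\mathcal P_0$, and $H\rtimes G$ acts on $\mathcal P_1$. We write π for all projections to $M$. We use the following five facts.

**(F1)** [W, §3.1]. The map
$$\mathcal P_1\times G\to\mathcal P_0\times_M\mathcal P_0,\qquad(\rho,g)\mapsto(\mathbf t\rho,(\mathbf s\rho)g^{-1})$$
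is a surjective submersion. If $\mathbf s\rho_2=(\mathbf s\rho_1)g_1$ and $\mathbf t\rho_2=(\mathbf t\rho_1)g_2$, there is a unique $h\in H$ with $\rho_2=R(\rho_1,(h,g_1))$ and $t(h)g_1=g_2$. It depends smoothly on the data.

**(F2)** [W, §§4.1, 5.1]. A connection Ω has components $\Omega^a\in\Omega^1(\mathcal P_0,\mathfrak g)$, $\Omega^b\in\Omega^1(\mathcal P_1,\mathfrak h)$ and $\Omega^c\in\Omega^2(\mathcal P_0,\mathfrak h)$. The only condition involving $\Omega^c$ is that it be equivariant and horizontal for the $G$-action. The curvature has a component $\mathrm{curv}^a\in\Omega^2(\mathcal P_0,\mathfrak g)$ and a component
$$\Phi=\mathbf t^*\Omega^c-\mathbf s^*\Omega^c+d\Omega^b+\tfrac12[\Omega^b\wedge\Omega^b]+\alpha_*(\mathbf s^*\Omega^a\wedge\Omega^b)\in\Omega^2(\mathcal P_1,\mathfrak h).\tag{5}$$
On composable pairs and on $\mathcal P_1\times(H\rtimes G)$, respectively,
$$\mathrm{comp}^*\Phi=\mathrm{pr}_1^*\Phi+\mathrm{pr}_2^*\Phi,\tag{6}$$
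$$R^*\Phi=g^{-1}\cdot\big(\mathrm{Ad}_h^{-1}\mathrm{pr}_1^*\Phi+(\tilde\alpha_h)_*\mathrm{pr}_1^*\mathbf s^*\mathrm{curv}^a\big).\tag{7}$$
The connection is *fake-flat* if $\mathrm{curv}^a=0$ and $\Phi=0$.

A *transition span* is a smooth map σ from an open subset of $\mathcal P_0\times_M\mathcal P_0$ to $\mathcal P_1$ with $\mathbf t\sigma(q_1,q_2)=q_1$ and $\mathbf s\sigma(q_1,q_2)=q_2\,g(q_1,q_2)$ for some smooth $g$. The connection is *regular* if near every point there is a transition span with $\sigma^*\Phi=0$.

**(F3)** [W, §§3.2, 5.3]. The set $H^1(M,\Gamma)$ classifies 2-bundles. A class lies in the image of $p$ if and only if it is represented by a 2-bundle with a regular connection. A differential cocycle with $dA_i+\frac12[A_i\wedge A_i]=t_*B_i$ gives a 2-bundle with a fake-flat connection.

**(F4)** [W, §5.2]. Connections can be glued by partitions of unity on $M$. If $G$ acts freely and properly on $\mathcal P_0$, then $\mathcal P$ has a connection. If moreover $\mathcal P$ is isomorphic to a 2-bundle with a fake-flat connection, then $\mathcal P$ has a fake-flat connection. The last statement combines three results of that section: connective pullbacks exist, they can be made fake-flat, and they then induce fake-flat connections.

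**(F5)** [W, §§3.2, 5.3]. A cocycle $(g,a)$ defines a 2-bundle $\mathcal P_{(g,a)}$ with objects $\coprod_iU_i\times G$, on which $G$ acts freely and properly. It comes with maps $\sigma_{ij}:U_{ij}\to\mathcal P_1$ such that $\sigma_{ik}=\sigma_{ij}\circ R(\sigma_{jk},(1,g_{ij}))$ whenever $a_{ijk}=1$. Any connection on $\mathcal P_{(g,a)}$ yields forms $A_i,B_i,\varphi_{ij}$ that satisfy (2), (3) and
$$\varepsilon_{ij}=g_{ij}\cdot\sigma_{ij}^*\Phi .$$

## 3. Proof of Theorem A

We construct a subgroupoid of $\mathcal P/G$ with compact isotropy groups and average Φ over it. The averaging is the familiar argument for vanishing of the cohomology of proper groupoids [Cr].

We use the structure theorem for Lie groups with finitely many components [Ho, Theorem XV.3.1]. The group $H$ has a maximal compact subgroup $K$, every compact subgroup is conjugate into $K$, and $H/K$ is $K$-equivariantly diffeomorphic to a linear representation of $K$. In particular, both $H/K$ and its fixed set $(H/K)^K$ are contractible.

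### Step 1: the quotient groupoid

The group $G$ acts freely and properly on $\mathcal P_0$, hence also on $\mathcal P_1$. Put $Y=\mathcal P_0/G$ and $\mathcal G=\mathcal P_1/G$. Then $\mathcal G\rightrightarrows Y$ is a Lie groupoid.

By (F1), $(\mathbf t,\mathbf s):\mathcal G\to Y\times_MY$ is a surjective submersion, and $h\mapsto[R(\rho,(h,1))]$ is a diffeomorphism from $H$ onto the fibre through $[\rho]$. For $q\in\mathcal P_0$ put $\iota_q(h)=[R(\mathrm{id}_q,(h,1))]$. Since $R$ is a functor,
$$[R(\rho,(h,1))]=[\rho]\,\iota_{\mathbf s\rho}(h).$$
Hence $\iota_q$ is an isomorphism from $H$ onto the isotropy group at $[q]$.

Let $u:U\to\mathcal P_0$ be a local section of π, inducing $\bar u:U\to Y$. Put
$$T_u=\{\eta\in\mathcal G|_U:\ \mathbf s\eta=\bar u(\pi\eta)\}.$$
Then $\mathbf t:T_u\to Y|_U$ is a principal $H$-bundle, with $H$ acting through $\iota_u$. The groupoid $\mathcal G|_U$ acts on it from the left.

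### Step 2: a subgroupoid with compact isotropy

Call a fibre bundle $X\to Y|_U$ with a smooth $\mathcal G|_U$-action *admissible* if each isotropy group acts transitively on the corresponding fibre, with maximal compact stabilizers. The bundle $X_u=T_u/K$ is admissible.

**Lemma 3.1.** *If $X$ is admissible over $U$ and $u$ is a section over $U$, then $X\cong X_u$ equivariantly.*

*Proof.* The group $K$ acts on $\bar u^*X$ through $\iota_u$, preserving the projection to $U$. Its fixed set $F$ is a submanifold whose tangent vectors are the $K$-fixed tangent vectors. Averaging over $K$ a lift of a tangent vector of $U$ shows that $F\to U$ is a submersion. It is surjective because maximal compact subgroups are conjugate.

A section $z$ of $F$ over an open set $U'$ defines an equivariant map
$$X_u|_{U'}\to X|_{U'},\qquad \eta K\mapsto\eta\cdot z(\pi\eta).$$
The stabilizer of each $z(x)$ is compact and contains $K$, so it equals $K$. The map is therefore a diffeomorphism on each fibre over $Y$, and hence an isomorphism. It identifies $F|_{U'}$ with $U'\times(H/K)^K$.

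Thus $F\to U$ is a fibre bundle with contractible fibre. It has a global smooth section, which gives the required isomorphism. ∎

Cover $M$ by open sets $U_1,U_2,\dots$ with sections $u_n$. Suppose an admissible bundle has been constructed over $U_1\cup\dots\cup U_{n-1}$. By Lemma 3.1 it is isomorphic to $X_{u_n}$ over the intersection with $U_n$, so it extends over $U_n$ by gluing. The union of these bundles is an admissible bundle $X\to Y$.

The fibre $H/K$ is contractible, so $X$ has a smooth section $o:Y\to X$. Define
$$\mathcal K=\{\gamma\in\mathcal G:\ \gamma\cdot o(\mathbf s\gamma)=o(\mathbf t\gamma)\}.$$
Under $X|_{U_n}\cong T_{u_n}/K$, the section $o$ defines a principal $K$-subbundle $R_n\subset T_{u_n}$. The diffeomorphism
$$(T_{u_n}\times_{U_n}T_{u_n})/H\to\mathcal G|_{U_n},\qquad[\eta',\eta]\mapsto\eta'\eta^{-1}$$
identifies $(R_n\times_{U_n}R_n)/K$ with $\mathcal K|_{U_n}$. Hence $\mathcal K$ is a submanifold, the map $\mathcal K\to Y\times_MY$ is a surjective submersion, and $\mathcal K|_{U_n}$ acts on $R_n$.

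### Step 3: averaging

Let $E=\mathcal P_0\times_G\mathfrak h\to Y$. The groupoid $\mathcal G$ acts on $E$ by $[\rho]\cdot[\mathbf s\rho,v]=[\mathbf t\rho,v]$.

Let Ω be a connection. By (7), Φ descends to a form $\Phi\in\Omega^2(\mathcal G,\mathbf t^*E)$. Again by (7), its contraction with any vector tangent to a fibre of $(\mathbf t,\mathbf s)$ is zero. Equation (6) becomes
$$\mathrm{comp}^*\Phi=\mathrm{pr}_1^*\Phi+\gamma\cdot\mathrm{pr}_2^*\Phi\quad\text{at a composable pair }(\gamma,\eta).\tag{8}$$
By (F2), we may add any $\beta\in\Omega^2(Y,E)$ to $\Omega^c$. By (5), this changes Φ by
$$\Delta\beta:=\mathbf t^*\beta-\gamma\cdot\mathbf s^*\beta .$$

The restriction of Φ to $R_n$ is horizontal for $\mathbf t:R_n\to Y|_{U_n}$. So at $\eta\in R_n$ it equals $\mathbf t^*f(\eta)$ for a unique element
$$f(\eta)\in{\textstyle\bigwedge^2}T^*_{\mathbf t\eta}Y\otimes E_{\mathbf t\eta},$$
which depends smoothly on η. Let $\beta_n\in\Omega^2(Y|_{U_n},E)$ be the average of $f$ over the fibres of $R_n$, using normalized Haar measure on $K$.

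Take $\gamma\in\mathcal K|_{U_n}$, vectors $v_1,v_2\in T_\gamma\mathcal K$, and $\eta\in R_n$ with $\mathbf t\eta=\mathbf s\gamma$. Lift $\mathbf s_*v_i$ to $w_i\in T_\eta R_n$. Evaluating (8) on the vectors $(v_i,w_i)$ gives
$$\Phi_\gamma(v_1,v_2)=f(\gamma\eta)(\mathbf t_*v_1,\mathbf t_*v_2)-\gamma\cdot f(\eta)(\mathbf s_*v_1,\mathbf s_*v_2).$$
The map $\eta\mapsto\gamma\eta$ is $K$-equivariant, so it preserves Haar measure. Averaging over η shows that $\Phi=\Delta\beta_n$ as forms on $\mathcal K|_{U_n}$.

Let $\{\psi_n\}$ be a partition of unity subordinate to $\{U_n\}$, and put $\beta=-\sum_n(\pi^*\psi_n)\beta_n$. Since Δ is $C^\infty(M)$-linear, $\Phi+\Delta\beta$ pulls back to zero on $\mathcal K$.

Finally, let $\bar\sigma$ be a local section of $\mathcal K\to Y\times_MY$. Let $\sigma(q_1,q_2)$ be the unique representative of $\bar\sigma([q_1],[q_2])$ with target $q_1$. Then σ is a transition span and $\sigma^*(\Phi+\Delta\beta)=0$. Hence $(\Omega^a,\Omega^b,\Omega^c+\beta)$ is regular.

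By (F4), $\mathcal P$ has a connection, so it has a regular one. Applying this to $\mathcal P_{(g,a)}$ and using (F3) shows that $p$ is surjective. ∎

## 4. Proof of Theorem B

Let $\xi\in H^1(M,\Gamma)$ be given on some open cover. Triangulate $M$ so that the open vertex stars refine this cover. For each simplex $i$, let $U_i$ be the open star of its barycentre in the barycentric subdivision. Distinct simplices of equal dimension give disjoint sets. Represent ξ by a normalized cocycle $(g,a)$ on $\{U_i\}$.

Let $I_0$ be the set of simplices of dimension 0 or 1, and $I_1$ the set of those of dimension 2 or 3. Put $M_\nu=\bigcup_{i\in I_\nu}U_i$, so that $M=M_0\cup M_1$. Three distinct sets from the same family never meet. Hence
$$a_{ijk}=1\quad\text{if }i,j,k\in I_0\ \text{ or }\ i,j,k\in I_1.\tag{9}$$

In particular, the $g_{ij}$ with $i,j\in I_0$ define a principal $G$-bundle over $M_0$. The manifold $M_0$ deformation retracts onto the 1-skeleton. Every principal bundle over a graph is associated with a representation of its fundamental groupoid. So our bundle has a flat connection. Taking $B=0$ and $\varphi=0$, facts (F3) and (F4) give a fake-flat connection $\Omega_0$ on $\mathcal P_{(g,a)}|_{M_0}$.

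Let $\Omega_1$ be any connection on $\mathcal P_{(g,a)}$. Choose a smooth function χ with support in $M_0$ that equals 1 on an open neighbourhood $M_0'$ of $M\setminus M_1$. The connection $\chi\Omega_0+(1-\chi)\Omega_1$ is fake-flat over $M_0'$. By (F5) it yields forms satisfying (2) and (3), such that every $\varepsilon_{ij}$ vanishes over $M_0'$.

For $i,j,k\in I_1$, (9) and (F5) give $\sigma_{ik}=\sigma_{ij}\circ R(\sigma_{jk},(1,g_{ij}))$. By (6) and (7),
$$\sigma_{ik}^*\Phi=\sigma_{ij}^*\Phi+g_{ij}^{-1}\cdot\sigma_{jk}^*\Phi .$$
Acting with $g_{ik}=g_{jk}g_{ij}$, we obtain
$$\varepsilon_{ik}=g_{jk}\cdot\varepsilon_{ij}+\varepsilon_{jk}.$$
Let $\{\psi_i\}_{i\in I_1}$ be a partition of unity on $M_1$ subordinate to $\{U_i\}_{i\in I_1}$. For $j\in I_1$ put $\beta_j=\sum_{i\in I_1}\psi_i\varepsilon_{ij}$. Then $\beta_k=g_{jk}\cdot\beta_j+\varepsilon_{jk}$, and $\beta_j$ vanishes over $M_0'$.

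Replace $B_j$ by $B_j-\beta_j$ for $j\in I_1$. This does not affect (2) or (3). Now (4) holds for all $i,j\in I_1$, and it still holds over $M_0'$ for all $i,j$. Restricting to the cover
$$\{U_i\cap M_0'\}_{i\in I_0}\cup\{U_i\}_{i\in I_1}$$
therefore gives a differential cocycle that refines ξ. ∎

## 5. The 2-groups $\Gamma_J$ and the proof of Theorem C

Let ∂ be the Čech differential. We repeatedly use that the Čech complex of smooth forms is exact in positive degrees.

For $\Gamma_J$, the maps $t_*$, $\alpha_*$ and all brackets vanish, $G$ acts trivially on $\mathfrak h=\mathbb R^d$, and $(\tilde\alpha_{(m,z)})_*x=J(x,m)$. Write $a_{ijk}=(m_{ijk},z_{ijk})$, where $m_{ijk}$ is locally constant. Equations (1)–(4) become
$$\partial m=0,\qquad \partial g=-m,\qquad(\partial z)_{ijkl}=J(g_{kl},m_{ijk}),\tag{10}$$
$$\partial A=-dg,\qquad(\partial\varphi)_{ijk}=J(A_k,m_{ijk})+dz_{ijk},\qquad\partial B=-d\varphi.\tag{11}$$
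Equivalences change $m$ by coboundaries, and every coboundary arises this way. So a class $\xi\in H^1(M,\Gamma_J)$ has an invariant $c(\xi)=[m]\in H^2(M;\Lambda)$.

Whenever $\partial g=-m$ and $\partial A=-dg$, the forms $dA_i$ glue to a closed 2-form. We fix the sign of the Čech–de Rham isomorphism so that this form represents $[m]$. Given a partition of unity, one may take $g_{jk}=-\sum_i\psi_im_{ijk}$ and $A_k=-\sum_j\psi_j\,dg_{jk}$. Thus any $V$-valued Čech cocycle $m$ has the de Rham representative $b(m)$ given by
$$b(m)|_{U_k}=\sum_{i,j}m_{ijk}\,d\psi_j\wedge d\psi_i.\tag{12}$$

For $c\in H^2(M;\Lambda)$, let $J(c,c)\in H^4(M;\mathbb Z^d)$ be the cup square formed with $J$. For a subspace $L\subset V$, put $L^\perp=\{x\in V:J(x,L)=0\}$.

**Proposition 5.1.**

*(a) A class $c$ is of the form $c(\xi)$ if and only if $J(c,c)=0$.*

*(b) A class ξ lies in the image of $p$ if and only if $c(\xi)$ has a Čech representative $m$ and a de Rham representative $\mathcal F$ with $J(\mathcal F,m_{ijk})=0$ on every $U_{ijk}$.*

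*(c) In that case put $b=b(m)$. Every point has a neighbourhood on which $b$ takes values in $L$ and $\mathcal F$ takes values in $L^\perp$, for some rational subspace $L\subset V$.*

*Proof.* (a) Represent $c$ by $m$ and choose $g$ with $\partial g=-m$. The cochain $w_{ijkl}=J(g_{kl},m_{ijk})$ satisfies
$$(\partial w)_{ijkln}=-J(m_{kln},m_{ijk}).$$
So $w$ modulo $\mathbb Z^d$ is a cocycle of smooth $\mathbb T^d$-valued functions. Its class maps to $-J(c,c)$ under the isomorphism $H^3(M;\underline{\mathbb T}^d)\cong H^4(M;\mathbb Z^d)$. Hence (10) can be solved for $z$ on a refinement exactly when $J(c,c)=0$.

(b) Given a differential cocycle, let $\mathcal F=dA_i$. By (11),
$$J(\mathcal F,m_{ijk})=(\partial d\varphi)_{ijk}=-(\partial\partial B)_{ijk}=0.$$

Conversely, let $m$ and $\mathcal F$ be given. After a refinement and an equivalence, ξ is represented by a cocycle $(g,m,z)$ with this $m$. Choose $A$ with $\partial A=-dg$. By adding a global 1-form, arrange that $dA_i=\mathcal F$. The cochain $u_{ijk}=J(A_k,m_{ijk})+dz_{ijk}$ satisfies
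$$(\partial u)_{ijkl}=J(A_l-A_k,m_{ijk})+J(dg_{kl},m_{ijk})=0.$$
So $u=\partial\varphi$ for some φ. Next, $(\partial d\varphi)_{ijk}=du_{ijk}=J(\mathcal F,m_{ijk})=0$, so $d\varphi=-\partial B$ for some $B$. This solves (11).

(c) For $y\in M$, let $I_y=\{i:y\in\operatorname{supp}\psi_i\}$. Let $L$ be the span of the $m_{ijk}(y)$ with $i,j,k\in I_y$. Take a connected neighbourhood of $y$ inside $\bigcap_{i\in I_y}U_i$ that misses the supports of the other $\psi_i$. There $b$ takes values in $L$ by (12), and $\mathcal F$ takes values in $L^\perp$ by (b). ∎

### Proof of Theorem C(a)

The intersection form of $M$ is nondegenerate over ℚ. So there are integral classes $c_1,c_2$ with $c_1c_2=0$ and $q_i:=c_i^2\ne0$ in $H^4(M;\mathbb Z)=\mathbb Z$. Take $\Lambda=\mathbb Z^2$ and
$$J(x,m)=(x_1m_2,\ x_2m_1,\ q_2x_1m_1-q_1x_2m_2).$$
The class $c=(c_1,c_2)$ satisfies $J(c,c)=0$. By Proposition 5.1(a), $c=c(\xi)$ for some ξ.

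If $J(x,m)=0$, then the matrix $(x_im_j)$ is a multiple of $\operatorname{diag}(q_1,q_2)$. It has rank at most one, so it is zero. Hence $L^\perp=0$ whenever $L\neq0$.

Suppose ξ lies in the image of $p$. By Proposition 5.1(c), at each point either $\mathcal F$ or $b$ vanishes. Their first components both represent $c_1$, so
$$q_1=\int_M\mathcal F_1\wedge b_1=0.$$
This is a contradiction. ∎

Pulling ξ back to products with $M$ gives counterexamples in every dimension at least four, since a differential refinement would restrict to one on $M$.

### Proof of Theorem C(b)

Let $G=\mathbb T^2$, $H=\mathbb Z\times\mathbb T^2$, $t=0$ and $\alpha(g,(m,z))=(m,z+mg)$. A class in $H^1(M,\Gamma)$ has three invariants in $H^2(M;\mathbb Z)$: the Chern classes $c_1,c_2$ of the $\mathbb T^2$-cocycle $g$, and $c_3=[m]$.

Every triple with $c_1c_3=c_2c_3=0$ occurs. To see this, apply Proposition 5.1(a) with $\Lambda=\mathbb Z^3$ and $J(x,m)=(x_1m_3,x_2m_3)$. Then push forward along the morphism $\Gamma_J\to\Gamma$ given by $x\mapsto(x_1,x_2)\bmod\mathbb Z^2$ and $(m,z)\mapsto(m_3,z)$.

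For a differential Γ-cocycle, (11) holds with $m_{ijk}A_k$ in place of $J(A_k,m_{ijk})$. As before, $m_{ijk}\mathcal F=0$ on $U_{ijk}$. By (12),
$$\mathcal F_1\wedge b(m)=0,\qquad b(m)\wedge\mathcal F_2=0.$$
So the real Massey product $\langle c_1,c_3,c_2\rangle$ contains zero.

Let $L_1,L_2$ be the complex line bundles over $S^2\times S^2$ whose Chern classes are the standard generators $x,y$. Let $M$ be the unit sphere bundle of $L_1\oplus L_2$. Its Euler class is $xy$, so the Gysin sequence gives $H^3(M;\mathbb Z)=H^4(M;\mathbb Z)=0$. Hence there is a class ξ with $(c_1,c_3,c_2)=(x,x,y)$, and $\langle x,x,y\rangle$ has no indeterminacy.

Let $\omega_1,\omega_2$ be the pullbacks of the normalized area forms. Then $\omega_1\wedge\omega_1=0$, and $\omega_1\wedge\omega_2=d\eta$ for an angular form η with fibre integral $\pm1$. Therefore $\langle x,x,y\rangle=\pm[\omega_1\wedge\eta]$. This is nonzero, because $\int_M\omega_2\wedge\omega_1\wedge\eta=\pm1$. So ξ is not in the image of $p$. ∎

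## 6. Theorem D: sufficiency

The following lemma turns vanishing cup products into cocycles with disjoint supports.

**Lemma 6.1.** *Let $W$ be a finite-dimensional ℚ-vector space and Λ a lattice. Let $\lambda_1,\dots,\lambda_n:W\to\mathbb Q$ be linearly independent, and let $\mu_1,\dots,\mu_n:\Lambda\to\mathbb Q$ be linearly independent. Suppose $c'\in H^2(M;W)$ and $c\in H^2(M;\Lambda)$ satisfy $\lambda_s(c')\mu_s(c)=0$ in $H^4(M;\mathbb Q)$ for all $s$.*

*Then $c'$ and $c$ have Čech representatives $x$ and $m$ on a common cover with the following property. For each $y\in M$ and each $s$, either $\lambda_s(x_{ijk})=0$ for all triples with $y\in U_{ijk}$, or $\mu_s(m_{ijk})=0$ for all such triples.*

*Proof.* For an abelian group $N$, use the simplicial model of $K(N,2)$ whose $q$-simplices are the normalized $N$-valued 2-cocycles on $\Delta^q$. Let
$$X\subset K(W\oplus\Lambda,2)$$
consist of the cocycles $(x,m)$ such that, for each $s$, either $\lambda_s(x)=0$ or $\mu_s(m)=0$. The ring $S=H^*(K(W\oplus\Lambda,2);\mathbb Q)$ is the symmetric algebra on $\operatorname{Hom}(W\oplus\Lambda,\mathbb Q)$. We claim:

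(i) Restriction identifies $H^*(X;\mathbb Q)$ with $S/(\lambda_1\mu_1,\dots,\lambda_n\mu_n)$.

(ii) The projection $X\to K(\Lambda,2)$ is an isomorphism on mod $\ell$ homology for every prime $\ell$.

For $n=0$, both hold because $K(W,2)$ is acyclic mod $\ell$. For $n>0$, write $X=X'\cup X''$ according to whether $\lambda_n(x)=0$ or $\mu_n(m)=0$. The spaces $X'$, $X''$ and $X'\cap X''$ are of the same kind as $X$, with $n-1$ conditions. They belong to the pairs $(\ker\lambda_n,\Lambda)$, $(W,\ker\mu_n)$ and $(\ker\lambda_n,\ker\mu_n)$.

Put $\bar S=S/(\lambda_s\mu_s:s<n)$. This is a polynomial ring in $\lambda_n,\mu_n$ over a subring, so the sequence
$$0\to\bar S/(\lambda_n\mu_n)\to\bar S/(\lambda_n)\oplus\bar S/(\mu_n)\to\bar S/(\lambda_n,\mu_n)\to0$$
is exact. Mayer–Vietoris and induction give (i). By induction, $X'\cap X''\to X''$ is a mod $\ell$ homology isomorphism. By excision, so is $X'\to X$. This gives (ii).

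Let $Z$ be the homotopy fibre of the map
$$(\lambda_s\mu_s)_s:K(W\oplus\Lambda,2)\to K(\mathbb Q^n,4).$$
The products $\lambda_s\mu_s$ form a regular sequence, so the Serre spectral sequence shows that $Z$ satisfies (i). It also satisfies (ii), because $K(\mathbb Q^n,3)$ is acyclic mod $\ell$.

By (i), the inclusion of $X$ lifts to a map $X\to Z$. This lift is an isomorphism on rational homology and on mod $\ell$ homology for all $\ell$, hence on integral homology. Both spaces are simply connected; for $X$ this holds because it has one vertex and no nondegenerate edge. So $X\to Z$ is a weak equivalence.

Choose an ordered simplicial complex Σ and a simplicial weak equivalence $\Sigma\to X$. One may take the nerve of the double subdivision of the category of simplices of $X$; this double subdivision is a poset [dH]. The map $\Sigma\to X$ is a simplicial cocycle $(x,m)$ that satisfies the defining condition of $X$ on each simplex.

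By hypothesis, the classifying map of $(c',c)$ lifts to $Z$. Hence it lifts up to homotopy to $|\Sigma|$. Pull back the open vertex stars of Σ to $M$, and extend $(x,m)$ to an alternating Čech cocycle. For each $y$, the indices $i$ with $y\in U_i$ span a simplex of Σ. This gives the stated property. ∎

Now let $J=r\,\lambda\otimes\mu+(1-r)\,\mu\otimes\lambda$ and $c=c(\xi)$. If $J=0$, Proposition 5.1(b) applies with any representatives. Otherwise λ and μ are nonzero, and Proposition 5.1(a) gives $\lambda(c)\mu(c)=0$ rationally.

Apply Lemma 6.1 with $W=\Lambda\otimes\mathbb Q$ and with $c'$ the rational image of $c$.

- If λ and μ are proportional, then $J=\lambda\otimes\mu$. Use the single pair $(\lambda_1,\mu_1)=(\lambda,\mu)$.
- If they are independent, use $(\lambda_1,\mu_1)=(\lambda,\mu)$ and $(\lambda_2,\mu_2)=(\mu,\lambda)$.

Put $\mathcal F=b(x)$. By (12) and the lemma, $\lambda_s(\mathcal F)\,\mu_s(m_{ijk})=0$ on $U_{ijk}$ for each $s$. Hence $J(\mathcal F,m_{ijk})=0$. By Proposition 5.1(b), ξ lies in the image of $p$. ∎

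## 7. Theorem D: necessity

Proposition 5.1(c) confines the form $(\mathcal F,b)$ locally to subspaces $L^\perp\oplus L$. We have no bound on the number of these subspaces, so a cup-length argument does not suffice. The next lemma has a degree bound that is independent of their number. It is in the spirit of the support theorems of equivariant cohomology [Qu].

**Lemma 7.1.** *Let $E$ be a real vector space of dimension $e$. Let $S=\mathbb R[E]$ be its ring of polynomial functions, with linear forms in degree 2. Let $I\subset S$ be generated by a regular sequence of homogeneous elements of positive degree.*

*Let $\omega\in\Omega^2(M,E)$ be closed. Assume that $f\mapsto[f(\omega)]$ vanishes on $I$ and induces an isomorphism $S/I\to H^*(M;\mathbb R)$ in degrees at most $2e+1$. Assume also that $M$ has a finite open cover $\{W_i\}$ such that $\omega|_{W_i}$ takes values in a linear subspace $E_i\subset E$.*

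*Then every polynomial that vanishes on $\bigcup_iE_i$ lies in $I$.*

*Proof.* **A partition of unity indexed by subspaces.** For a nonempty set σ of indices, put $E_\sigma=\bigcap_{i\in\sigma}E_i$. Let Π be the finite set of these subspaces, ordered by inclusion.

Choose a partition of unity $\{\psi_i\}$ subordinate to $\{W_i\}$. Choose a smooth function τ on ℝ that is zero on $(-\infty,0]$ and positive elsewhere. Put
$$\tilde\chi_\sigma=\prod_{i\in\sigma}\tau(\psi_i)\prod_{i\in\sigma,\ j\notin\sigma}\tau(\psi_i-\psi_j),\qquad \chi_P=\frac{\sum_{\sigma:E_\sigma=P}\tilde\chi_\sigma}{\sum_\sigma\tilde\chi_\sigma}\quad(P\in\Pi).$$
At a point $y$, the sets σ with $\tilde\chi_\sigma(y)>0$ are the nonempty sets $\{i:\psi_i(y)\ge s\}$ with $s>0$. They form a nonempty chain. Hence $\{\chi_P\}$ is a smooth partition of unity. The subspaces $P$ with $\chi_P(y)>0$ form a chain, and $\omega_y$ takes values in each of them.

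**A complex of bounded length.** Regard $\Omega^*(M)$ as a differential graded $S$-module through ω. Define a second such module
$$C=\bigoplus_{k\ge0}\ \bigoplus_{P_0\subsetneq\dots\subsetneq P_k\text{ in }\Pi}\mathbb R[P_0][-k],$$
where $[-k]$ raises degrees by $k$. Its differential is
$$(\partial f)_{P_0\dots P_{k+1}}=\sum_j(-1)^jf_{P_0\dots\widehat{P_j}\dots P_{k+1}}\big|_{P_0}.$$
Only $k\le e$ occurs.

Consider the Whitney forms [Wh]
$$w_{P_0\dots P_k}=k!\sum_j(-1)^j\chi_{P_j}\,d\chi_{P_0}\wedge\dots\wedge\widehat{d\chi_{P_j}}\wedge\dots\wedge d\chi_{P_k}.$$
They are alternating in their indices and satisfy $dw_{P_0\dots P_k}=\sum_Pw_{PP_0\dots P_k}$. A nonnegative smooth function has zero differential at its zeros. So $w_{P_0\dots P_k}$ vanishes at $y$ unless all $\chi_{P_j}(y)>0$. In that case the $P_j$ form a chain and $\omega_y$ takes values in each of them.

It follows that
$$\Psi(f)=\sum_k\ \sum_{P_0\subsetneq\dots\subsetneq P_k}f_{P_0\dots P_k}(\omega)\wedge w_{P_0\dots P_k}$$
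does not depend on how the polynomials are extended from $P_0$ to $E$. It also follows that $\Psi:C\to\Omega^*(M)$ is an $S$-linear chain map. It sends the degree zero cocycle $\mathbf 1=(1)_{P\in\Pi}$ to the function 1.

**Lifting Ψ.** Let $\mathsf K$ be the Koszul complex of the regular sequence $f_1,f_2,\dots$ that generates $I$, so that $H^*(\mathsf K)=S/I$. Choosing primitives of the forms $f_j(\omega)$ gives a map $\mathsf K\to\Omega^*(M)$ of differential graded $S$-algebras. By hypothesis, its cone $\mathsf D$ has $H^k(\mathsf D)=0$ for $k\le2e$.

Write $[-,-]$ for morphisms in the derived category of differential graded $S$-modules. Then $[S[-k],\mathsf D]=H^k(\mathsf D)$. If $P$ is a hyperplane in $P'$, multiplication by its equation gives an exact sequence
$$0\to\mathbb R[P'][-2]\to\mathbb R[P']\to\mathbb R[P]\to0.$$
By induction on the codimension,
$$\big[\mathbb R[P][-k],\mathsf D\big]=0\qquad\text{whenever }k+\operatorname{codim}P\le2e.$$
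The module $C$ has a finite filtration whose quotients are sums of such modules. Hence $[C,\mathsf D]=0$, and Ψ factors through $\mathsf K$ in the derived category.

We obtain an $S$-linear map $H^*(C)\to S/I$ that sends $[\mathbf 1]$ to 1. A polynomial vanishing on $\bigcup_iE_i$ annihilates $\mathbf 1$, so it lies in $I$. ∎

Now let $J\ne0$ be a ℤ-valued bilinear form, and assume that $p$ is surjective over every closed manifold. Put $Q(x)=J(x,x)$ and $n=\dim V$.

### A test manifold

If $Q\neq0$, let $Z$ be the homotopy fibre of the map $K(\Lambda,2)\to K(\mathbb Z,4)$ given by $Q$. If $Q=0$, let $Z=K(\Lambda,2)$. In both cases the canonical class $c\in H^2(Z;\Lambda)$ satisfies $J(c,c)=0$, and the Serre spectral sequence gives
$$H^*(Z;\mathbb R)=\mathbb R[V]/(Q).$$

The space $Z$ is simply connected with finitely generated homotopy groups, so it has a CW model with finite skeleta. Replace a high skeleton by a finite polyhedron and embed it in a Euclidean space with large codimension. Let $M$ be the boundary of a smooth regular neighbourhood. Then $M$ is a closed manifold with a map $M\to Z$ that is an isomorphism on cohomology in degrees at most $4n+1$.

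By Proposition 5.1(a), the pullback of $c$ is $c(\xi)$ for some ξ. By assumption, ξ lies in the image of $p$. Proposition 5.1(c) and compactness give forms $\mathcal F,b$ and a finite set $\mathcal L$ of rational subspaces of $V$. On each member of a finite open cover, $\omega=(\mathcal F,b)$ takes values in $L^\perp\oplus L$ for some $L\in\mathcal L$.

Apply Lemma 7.1 with $E=V\oplus V$ and
$$I=(x_1-y_1,\dots,x_n-y_n,\ Q(y)),$$
omitting the last generator if $Q=0$. We conclude:

$(*)$ *If a polynomial $f(x,y)$ vanishes on $L^\perp\oplus L$ for all $L\in\mathcal L$, then $f(x,x)$ is a multiple of $Q$.*

### Linear algebra

Put $D_L=L^\perp\cap L$. This is a rational subspace with $J(D_L,D_L)=0$, so $D_L\ne V$.

For each $L\in\mathcal L$, choose a nonzero linear form $\ell_L$ that vanishes on $D_L$. Write $\ell_L=\ell_L'+\ell_L''$, where $\ell'_L$ vanishes on $L^\perp$ and $\ell''_L$ vanishes on $L$. Apply $(*)$ to $\prod_L(\ell'_L(x)+\ell''_L(y))$. This shows that
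$$\prod_{L\in\mathcal L}\ell_L\ \text{ is a multiple of }Q,\ \text{ for every such choice of the }\ell_L.\tag{13}$$
In particular $Q\neq0$, and $Q=\lambda\mu$ is a product of two real linear forms.

Whenever $D_L\ne\ker\lambda$, we can choose $\ell_L$ not proportional to λ. So (13) shows that the number of $L\in\mathcal L$ with $D_L=\ker\lambda$ is at least the multiplicity of λ in $Q$. The same holds for μ. Thus $\ker\lambda$ and $\ker\mu$ are rational, and $J$ restricts to zero on each of them. After rescaling, λ and μ are rational.

*Case 1: λ and μ are proportional.* Two distinct subspaces $L$ have $D_L=\ker\lambda$. Both contain the hyperplane $\ker\lambda$, so one of them is $V$. Hence $J(\ker\lambda,V)=0$, and $J=\lambda\otimes\nu$ for some linear form ν. Since $Q=\lambda\mu$, we have $\nu=\mu$. This is the required form with $r=1$.

*Case 2: λ and μ are independent.* The form $\zeta=J-\lambda\otimes\mu$ is alternating. It restricts to zero on $\ker\lambda$ and on $\ker\mu$, so $\lambda\wedge\zeta=\mu\wedge\zeta=0$. Hence ζ is a rational multiple of $\lambda\otimes\mu-\mu\otimes\lambda$, and again $J$ has the required form.

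This completes the proof of Theorem D. ∎

## References

[Cr] M. Crainic, *Differentiable and algebroid cohomology, Van Est isomorphisms, and characteristic classes*, Comment. Math. Helv. 78 (2003).

[dH] M. del Hoyo, *On the subdivision of small categories*, Topology Appl. 155 (2008).

[Ga] N. Ganter, *Categorical tori*, SIGMA 14 (2018), 014; arXiv:1406.7046.

[Ho] G. Hochschild, *The Structure of Lie Groups*, Holden-Day, 1965.

[KS] H. Kim and C. Saemann, *T-duality as correspondences of categorified principal bundles with adjusted connections*, arXiv:2303.16162.

[LSX] C. Laurent-Gengoux, M. Stiénon and P. Xu, *Non-abelian differentiable gerbes*, Adv. Math. 220 (2009); arXiv:math/0511696.

[Mu] M. K. Murray, *Bundle gerbes*, J. London Math. Soc. 54 (1996).

[NW] T. Nikolaus and K. Waldorf, *Higher geometry for non-geometric T-duals*, Commun. Math. Phys. 374 (2020); arXiv:1804.00677.

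[Qu] D. Quillen, *The spectrum of an equivariant cohomology ring I*, Ann. of Math. 94 (1971).

[RSW] D. Rist, C. Saemann and M. Wolf, *Explicit non-Abelian gerbes with connections*, arXiv:2203.00092.

[TD] R. Tellez-Dominguez, *Chern correspondence for higher principal bundles*, arXiv:2310.12738.

[W] K. Waldorf, *A global perspective to connections on principal 2-bundles*, Forum Math. 30 (2018); arXiv:1608.00401.

[W2] K. Waldorf, *Adjusted connections on non-abelian bundle gerbes*, arXiv:2604.24513.

[Wh] H. Whitney, *Geometric Integration Theory*, Princeton University Press, 1957.
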